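\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{dsfont}

\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\E{\mathbb{E}}
\newcommand\G{\mathcal{G}}
\newcommand\RR{\mathcal{R}}
\newcommand\CC{\mathcal{C}}
\newcommand\BB{\mathcal{B}}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\gam{\gamma}
\newcommand\del{\delta}
\newcommand\eps{\varepsilon}
\newcommand\pphi{\varphi}
\newcommand\1{\mathds{1}}
\newcommand\sbt{\subset}
\newcommand\LL{\boldsymbol{\Lambda}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
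\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\begin{document}

\title[Unconditional Gabor frames and bases for $1<p<2$]
{Unconditional Gabor frames exist in $L^p(\R)$, $1<p<2$, but unconditional Gabor bases do not}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lev and Tselishchev suggested that for $1<p<2$ no Gabor system $\{g(x-t)e^{2\pi i s x}\}$, $(t,s)\in\Lambda$, is an unconditional basis or an unconditional Schauder frame in $L^p(\mathbb{R})$. We prove this for bases and disprove it for frames. We give a necessary and sufficient condition on an arbitrary countable set $\Lambda$ for a frame to exist, and show that under this condition a generic $g\in L^p(\mathbb{R})$ generates one. In particular, a lattice of any density admits a frame if and only if it meets the frequency axis only at the origin. We also determine exactly which sets of time shifts, and which sets of frequency shifts, can occur. Finally, we prove a sharp Balian--Low type result: the window can never be in $L^2(\mathbb{R})$, but it may belong to $L^r(\mathbb{R})$ for all $1\le r<2$.
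\end{abstract}

\maketitle

% =======================================

\section{Introduction}

\subsection{}
Each point $\lam=(t,s)$ of the plane determines a \emph{time--frequency shift}
\[
(\pi_\lam g)(x)=g(x-t)e^{2\pi i s x}.
\]
The \emph{Gabor system} with window $g$ along a countable set $\Lam\sbt\R\times\R$ is the family $\G(g;\Lam)=\{\pi_\lam g\}_{\lam\in\Lam}$. In $L^2(\R)$ such families provide many unconditionally convergent expansions, see \cite{Gro01}. This paper is about whether they do so in $L^p(\R)$ for $1<p<2$.

Let $X$ be a Banach space. A countable system $\{(u_n,u_n^*)\}\sbt X\times X^*$ is an \emph{unconditional Schauder frame} if
\begin{equation}\label{eq:frame}
u=\sum_n u_n^*(u)u_n,\quad u\in X,
\end{equation}
with unconditional convergence. If, in addition, no $u$ has a second expansion in the vectors $u_n$, then $\{u_n\}$ is an \emph{unconditional basis}. For brevity, we call $\{u_n\}$ an \emph{unconditional frame} if it can be completed to an unconditional Schauder frame by some choice of the functionals $u_n^*$.

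\subsection{}
The situation is understood when only one kind of shift is used. Translates of one function never form an unconditional basis in $L^p(\R)$ \cite{OZ92}, \cite{OSSZ11}, \cite{FOSZ14}. They can form an unconditional frame when $p>2$, as shown by Freeman, Odell, Schlumprecht and Zs\'ak \cite{FOSZ14}, but not when $p\le2$, as shown by Lev and Tselishchev \cite{LT25a}. Exponentials do not form an unconditional frame in $L^p(\Omega)$, $p\ne2$, for any set $\Omega$ of finite positive measure \cite{LT25b}, \cite{LT26b}. See also \cite{FLT26} for other recent work on coordinate systems in $L^p(\R)$.

\subsection{}
General Gabor systems were studied by Lev and Tselishchev in \cite{LT26a}, which is the starting point of the present work. For $p>2$ they proved that unconditional Gabor bases do not exist, and that a set $\Lam$ admits an unconditional Gabor frame exactly when its projection on the time axis is unbounded.

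For $1<p<2$ they obtained a partial result. A set $T\sbt\R$ has \emph{bounded density} if $\sup_x\#(T\cap[x,x+1))<\infty$, or equivalently, if it is a finite union of uniformly discrete sets.

\begin{thm}[{\cite[Theorem 2.4 and Section 5]{LT26a}}]\label{thm:LT}
If $1<p<2$ and $\Lam\sbt T\times\R$, where $T$ has bounded density, then $\G(g;\Lam)$ is not an unconditional frame in $L^p(\R)$ for any $g\in L^p(\R)$.
\end{thm}

They suspected that the assumption on $\Lam$ is superfluous, both for bases and for frames, and posed this as an open problem \cite[Section 2.4]{LT26a}. We solve both parts of the problem, and the two answers turn out to be opposite.

% =======================================

\section{Results}

From now on $1<p<2$ and $p'=p/(p-1)$. All functions are complex-valued.

\subsection{}
For bases, the assumption on $\Lam$ can indeed be removed.

\begin{thm}\label{thm:bases}
Let $1<p<2$. For every $g\in L^p(\R)$ and every countable set $\Lam\sbt\R\times\R$, the system $\G(g;\Lam)$ fails to be an unconditional basis in $L^p(\R)$.
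\end{thm}

Together with \cite[Theorem 2.1]{LT26a}, this shows that $L^p(\R)$ has an unconditional Gabor basis only if $p=2$.

\subsection{}
For frames it cannot be removed. Let us call a countable set $\Lam$ \emph{$p$-admissible} if $\G(g;\Lam)$ is an unconditional frame in $L^p(\R)$ for some $g\in L^p(\R)$. Examples can be found already among lattices, that is, images of $\Z^2$ under invertible linear maps.

\begin{thm}\label{thm:lattice}
Let $1<p<2$. A lattice $\Lam\sbt\R\times\R$ is $p$-admissible if and only if it has no nonzero point on the frequency axis $\{0\}\times\R$.
\end{thm}

In contrast with the $L^2$ theory, the density of the lattice plays no role. For instance, every dilate of $\{(m+k\sqrt2,\,k):m,k\in\Z\}$ is $p$-admissible, while no dilate of $\Z^2$ is.

\subsection{}
Next we determine the possible sets of time shifts and of frequency shifts. For $q>2$, a set $E\sbt\Z$ is a \emph{$\LL(q)$-set} in the sense of Rudin \cite{Rud60} if
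\begin{equation}\label{eq:Lq}
\Big\|\sum_{k\in E}b_ke^{2\pi ikx}\Big\|_{L^q[0,1]}\le C\Big(\sum_{k\in E}|b_k|^2\Big)^{1/2}
\end{equation}
for all finite sums, with a fixed constant $C$. For $S\sbt\R$ we put
\[
[S]=\{\lfloor s\rfloor:s\in S\},\qquad
D^+(S)=\limsup_{N\to\infty}\,\sup_{x\in\R}\frac{\#(S\cap[x,x+N])}{N}.
\]

\begin{thm}\label{thm:TS}
Let $1<p<2$.

\textup{(i)} Let $T\sbt\R$ be countable. Then $T\times\R$ has a $p$-admissible subset if and only if $T$ does not have bounded density. In this case $T\times S$ is $p$-admissible for every uniformly discrete set $S$ with $D^+(S)>0$.

\textup{(ii)} Let $S\sbt\R$ be countable. Then $\R\times S$ has a $p$-admissible subset if and only if $[S]$ is not a $\LL(p')$-set. In this case $T\times S$ is $p$-admissible for every countable set $T$ whose closure has positive measure.
\end{thm}

The ``only if'' part of (i) is \thmref{thm:LT}, and the rest of (i) says that this theorem does not extend to any other set $T$. For example, $\{1,\frac12,\frac13,\dots\}\times\Z$ is $p$-admissible. This set lies in a vertical strip, which would be impossible for $p>2$.

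Part (ii) shows that admissibility depends on $p$. Given $1<p_0<2$, Bourgain \cite{Bou89} constructed a $\LL(p_0')$-set $S$ which is not a $\LL(q)$-set for any $q>p_0'$. Within the range $1<p<2$, the set $\Q\times S$ is then $p$-admissible exactly when $p<p_0$.

\subsection{}
These results come from a criterion valid for all countable sets $\Lam$. Let $Q_{mk}=[m,m+1)\times[k,k+1)$. For a scalar sequence $c=\{c(\lam)\}_{\lam\in\Lam}$ define
\begin{equation}\label{eq:star}
\|c\|_*=\Big(\sum_{m\in\Z}\Big(\sum_{k\in\Z}\Big(\sum_{\lam\in\Lam\cap Q_{mk}}|c(\lam)|\Big)^2\Big)^{p/2}\Big)^{1/p}.
\end{equation}
Given also $\gam\in L^p(\R)$, and writing $\ip{u}{f}=\int u\bar f$, put
\begin{equation}\label{eq:rho}
\rho_{\gam,c}(f)=\sum_{\lam\in\Lam}|c(\lam)|\,|\ip{\pi_\lam\gam}{f}|,\quad f\in L^{p'}(\R).
\end{equation}
Let $\BB$ be the closed unit ball of $L^{p'}(\R)$, and let $\|\rho\|=\sup_{\BB}|\rho|$ for any function $\rho$ on $L^{p'}(\R)$. By duality,
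\begin{equation}\label{eq:rhonorm}
\|\rho_{\gam,c}\|=\sup_\theta\Big\|\sum_{\lam\in\Lam}\theta_\lam c(\lam)\pi_\lam\gam\Big\|_p,
\end{equation}
where $\theta$ runs over the finitely supported sequences with $|\theta_\lam|\le1$. Finally, let $\CC$ be the set of nonnegative, finitely supported sequences on $\Lam$.

\begin{thm}\label{thm:main}
Let $1<p<2$. For any countable set $\Lam\sbt\R\times\R$ the following conditions are equivalent.

\textup{(i)} $\Lam$ is $p$-admissible.

\textup{(ii)} $\G(g;\Lam)$ is an unconditional frame in $L^p(\R)$ for every $g$ in a dense $G_\delta$ subset of $L^p(\R)$.

\textup{(iii)} There exist $\psi\in L^{p'}(\R)$ and sequences $\gam_n\in L^p(\R)$, $c_n\in\CC$ such that
\begin{equation}\label{eq:crit}
\|\gam_n\|_p\,\|c_n\|_*\to0,\qquad
\sup_n\|\rho_{\gam_n,c_n}\|<\infty,\qquad
\inf_n\rho_{\gam_n,c_n}(\psi)>0.
\end{equation}
If these conditions hold, then one can take $\psi=\1_{[0,1]}$ in \textup{(iii)}.
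\end{thm}

Condition (iii) involves only finite sums and one test function, and the window may change with $n$. One immediate consequence is that if a $p$-admissible set is split into finitely many parts, then one of the parts is $p$-admissible.

The criterion is analytic, and we do not have a geometric description of all $p$-admissible sets. By \thmref{thm:TS}(ii), any description must include one of the $\LL(p')$-sets. For example, deciding whether $\Q\times\{k^2:k\in\Z\}$ is $p$-admissible for $4/3<p<2$ is the same as answering Rudin's question \cite{Rud60} whether the squares form a $\LL(q)$-set for $2<q<4$.

\subsection{}
Our last result is of Balian--Low type. It makes no assumption on $\Lam$.

\begin{thm}\label{thm:BL}
Let $1<p<2$. If $\G(g;\Lam)$ is an unconditional frame in $L^p(\R)$, then $g\notin L^2(\R)$. On the other hand, for every $p$-admissible lattice there is such a frame whose window belongs to $L^r(\R)$ for all $1\le r<2$.
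\end{thm}

\subsection{}
\secref{sec:prelim} contains two estimates involving the norm \eqref{eq:star}. \thmref{thm:bases} is proved in \secref{sec:bases}, and \thmref{thm:main} in Sections \ref{sec:nec} and \ref{sec:suff}. Theorems \ref{thm:lattice} and \ref{thm:TS} are deduced in \secref{sec:sets}, and \thmref{thm:BL} in \secref{sec:BL}.

% =======================================

\section{Preliminaries}\label{sec:prelim}

\subsection{}
\emph{Notation}. We write $e_s(x)=e^{2\pi isx}$ and $\ft f(\xi)=\int fe_{-\xi}$. The measure of a set $E\sbt\R$ is $|E|$. Under an expectation sign $\E$, the letters $\eps_j$ denote independent random signs. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to constant factors.

We use Khintchine's inequality in the form
\begin{equation}\label{eq:khin}
\E\Big\|\sum_j\eps_ju_j\Big\|_p^p\asymp\int_\R\Big(\sum_j|u_j|^2\Big)^{p/2},
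\end{equation}
with constants depending only on $p$, see \cite[Theorem 6.2.13]{AK16}.

For every unconditional Schauder frame there is a constant $K$ such that
\begin{equation}\label{eq:K}
\Big\|\sum_n\theta_nu_n^*(u)u_n\Big\|\le K\|u\|\quad\text{whenever } |\theta_n|\le1.
\end{equation}
This follows from the uniform boundedness principle, see \cite[Lemma 3.1]{LT26a}.

\subsection{}
On $L^r(\R)$, $1\le r<\infty$, the operators $\pi_z$ are isometries which depend strongly continuously on $z\in\R^2$. They satisfy $\ip{\pi_zu}{f}=\ip{u}{\pi_z^{-1}f}$, and the three operators $\pi_z\pi_w$, $\pi_w\pi_z$, $\pi_{z+w}$ differ only by unimodular constant factors. Hence
\begin{equation}\label{eq:cov}
\rho_{\pi_z\gam,c}(f)=\rho_{\gam,c}(\pi_z^{-1}f),\qquad \|\rho_{\pi_z\gam,c}\|=\|\rho_{\gam,c}\|.
\end{equation}
The triangle inequality gives
\begin{equation}\label{eq:lip}
\|\rho_{\gam,c}-\rho_{\gam',c}\|\le\|\rho_{\gam-\gam',c}\|\le\|c\|_{\ell^1}\|\gam-\gam'\|_p.
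\end{equation}

If a sequence $c$ is moved by a translation of the plane, or by the reflection $(t,s)\mapsto(-t,s)$, then $\|c\|_*$ is multiplied by at most $4$.

\subsection{}
Our first estimate holds for every nonzero window. It refines the coefficient estimates in \cite[Sections 5 and 7]{LT26a}. The grouping of nearby points comes from \cite{LT25a}, and the localization to disjoint intervals is in the spirit of \cite{JO74}.

\begin{lem}\label{lem:lower}
Let $g\in L^p(\R)$, $g\ne0$. Then $\|c\|_*\le C(g,p)\|\rho_{g,c}\|$ for every sequence $c$ on $\Lam$.
\end{lem}

\begin{proof}
We may assume that $c$ is finitely supported. Fix an interval $I$ of unit length with $\kappa=\|g\|_{L^p(I)}>0$. Choose an integer $L$ so large that $\|\pi_wg-g\|_p\le\kappa/2$ for all $w$ in the square $P=[0,1/L)^2$. The plane is the disjoint union of the $L^2$ sets $z_0+\Z^2+P$, where $z_0=(t_0,s_0)\in\{0,\frac1L,\dots,\frac{L-1}L\}^2$. By the triangle inequality, it is enough to consider $c$ supported on one of them.

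For $z=z_0+(m,k)$ put
\[
d_{mk}=\sum_{\lam\in z+P}|c(\lam)|,\qquad G_{mk}=\sum_{\lam\in z+P}|c(\lam)|\,\pi_z\pi_{\lam-z}g.
\]
Then $\|G_{mk}-d_{mk}\pi_zg\|_p\le\kappa d_{mk}/2$. So on the interval $I_m=I+t_0+m$ we have $\|G_{mk}\|_{L^p(I_m)}\ge\kappa d_{mk}/2$. Every sum $\sum\pm G_{mk}$ has the form appearing in \eqref{eq:rhonorm}, and the intervals $I_m$ do not overlap. Thus, by \eqref{eq:khin},
\[
\|\rho_{g,c}\|^p\gtrsim\sum_m\int_{I_m}\Big(\sum_k|G_{mk}|^2\Big)^{p/2}
\ge\sum_m\Big(\sum_k\|G_{mk}\|^2_{L^p(I_m)}\Big)^{p/2}\ge(\kappa/2)^p\|c\|_*^p.
\]
The middle step is Minkowski's integral inequality in $\ell^{2/p}$.
\end{proof}

\subsection{}
For smooth windows there is an estimate in the other direction.

\begin{lem}\label{lem:upper}
Suppose either that $q=2$ and $\Lam$ is arbitrary, or that $q>2$ and $\Lam\sbt\R\times S$, where $[S]$ is a $\LL(q)$-set. Let $\pphi\in C_c^\infty(\R)$. Then for all $c$ with $\|c\|_*<\infty$,
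\begin{gather}
\Big\|\sum_{\lam\in\Lam}c(\lam)\pi_\lam\pphi\Big\|_r\lesssim\|c\|_*,\quad p\le r\le q,\label{eq:synth}\\
\sum_{\lam\in\Lam}|c(\lam)|\,|\ip{\pi_\lam\gam}{\pphi}|\lesssim\|c\|_*\|\gam\|_{q'},\quad\gam\in L^{q'}(\R),\label{eq:anal}
\end{gather}
with constants independent of $c$ and $\gam$. The series in \eqref{eq:synth} converges unconditionally in $L^r(\R)$.
\end{lem}

\begin{proof}
It suffices to prove the estimates for finitely supported $c$. Choose an interval $J$ of integer length $L$ whose interior contains $\supp\pphi+[0,1]$. If $\lam=(m+u,k+v)\in Q_{mk}$, then
\[
(\pi_\lam\pphi)(m+y)=e_k(y)\Phi_\lam(y),\qquad\Phi_\lam(y)=e^{2\pi iv(m+y)}\pphi(y-u).
\]
The functions $\Phi_\lam$ are supported inside $J$ and are uniformly bounded in $C^2$. Hence $\Phi_\lam=\sum_{j\in\Z}b_j(\lam)e_{j/L}$ on $J$, where $|b_j(\lam)|\lesssim(1+j^2)^{-1}$.

Let $F_m$ be the part of the sum in \eqref{eq:synth} with $\lam\in\bigcup_kQ_{mk}$. It is supported on $m+J$, and
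\[
F_m(m+y)=\sum_je_{j/L}(y)\sum_k\Big(\sum_{\lam\in Q_{mk}}c(\lam)b_j(\lam)\Big)e_k(y),\quad y\in J.
\]
For each $j$ we apply \eqref{eq:Lq}, or Parseval's identity if $q=2$, to the sum over $k$. This gives
\[
\|F_m\|_r\lesssim\|F_m\|_q\lesssim\Big(\sum_k\Big(\sum_{\lam\in Q_{mk}}|c(\lam)|\Big)^2\Big)^{1/2}.
\]
The intervals $m+J$ have bounded overlap, so $\|\sum_mF_m\|_r^r\lesssim\sum_m\|F_m\|_r^r$. Since $r\ge p$, we obtain \eqref{eq:synth}.

Next, $|\ip{\pi_{(t,s)}\gam}{\pphi}|=|\int\gam\cdot\pi_{(-t,s)}\bar\pphi|$. So the left hand side of \eqref{eq:anal} equals $\int\gam\cdot\sum\theta_{ts}c(t,s)\pi_{(-t,s)}\bar\pphi$ for suitable unimodular $\theta_{ts}$. Now use H\"older's inequality, and \eqref{eq:synth} with $r=q$ for the reflected set.
\end{proof}

Taking $q=2$ and $r=p$, we get for every $\Lam$ that
\begin{equation}\label{eq:smooth}
\|\rho_{\pphi,c}\|\le C(\pphi,p)\|c\|_*,\quad\pphi\in C_c^\infty(\R).
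\end{equation}

\subsection{}
We will approximate windows by smooth ones in a specific way. Fix $\chi\in C_c^\infty(\R)$ with $\chi(0)=\int\chi=1$, and put
\begin{equation}\label{eq:Vn}
V_ng=\iint\chi(t)\ft\chi(s)\,\pi_{(t/n,\,s/n)}g\,dt\,ds.
\end{equation}
That is, $(V_ng)(x)=\chi(x/n)\int\chi(t)g(x-t/n)\,dt$. If $g\in L^r(\R)$, $1\le r<\infty$, then $V_ng\in C_c^\infty(\R)$ and $V_ng\to g$ in $L^r(\R)$. With $C_0=\|\chi\|_1\|\ft\chi\|_1$, it follows from \eqref{eq:Vn} and \eqref{eq:cov} that
\begin{equation}\label{eq:Vnbound}
\|V_ng\|_r\le C_0\|g\|_r,\qquad\|\rho_{V_ng,c}\|\le C_0\|\rho_{g,c}\|.
\end{equation}

% =======================================

\section{Unconditional Gabor bases}\label{sec:bases}

\subsection{}
We prove a statement about complemented subspaces, which extends \cite[Theorem 6.1]{LT26a} from $p\ge2$ to $1<p<2$. Put $\Lam_m=\Lam\cap([m,m+1)\times\R)$.

\begin{thm}\label{thm:compl}
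Let $1<p<2$, and let $\G(g;\Lam)$ be an unconditional basis of a complemented subspace of $L^p(\R)$. Then for finitely supported sequences $c$,
\begin{equation}\label{eq:equiv}
\Big\|\sum_{\lam\in\Lam}c(\lam)\pi_\lam g\Big\|_p\asymp\Big(\sum_{m\in\Z}\Big(\sum_{\lam\in\Lam_m}|c(\lam)|^2\Big)^{p/2}\Big)^{1/p}.
\end{equation}
\end{thm}

For $1<p<2$ the space $L^p(\R)$ does not embed isomorphically into $\ell^p(\ell^2)$ \cite[Example 8.2]{LP68}, so \thmref{thm:bases} follows. The example in \cite[Theorem 4.2]{LT26a} shows that the word ``complemented'' cannot be omitted.

The lower estimate in \eqref{eq:equiv} is immediate. By unconditionality and \lemref{lem:lower}, the left hand side is at least a constant multiple of $\|c\|_*$, and $\|c\|_*$ is not smaller than the right hand side.

\subsection{The estimate for one strip}
For the upper estimate we pass to the biorthogonal system, as was done for $p>2$ in \cite{FOSZ14} and \cite{LT26a}. To this system we apply an argument of Kadec--Pe\l czy\'nski type \cite{KP62}.

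Assume that $\|g\|_p=1$. Composing the coefficient functionals with a bounded projection onto the subspace, we get $h_\lam\in L^{p'}(\R)$ with $\ip{\pi_\lam g}{h_\lam}=1$. There is $K$ such that the operators
\[
u\mapsto\sum_\lam\theta_\lam\ip{u}{h_\lam}\pi_\lam g
\]
have norm at most $K$ on $L^p(\R)$, for all finitely supported $\theta$ with $|\theta_\lam|\le1$. In particular $\|h_\lam\|_{p'}\le K$. Taking adjoints, we also get
\begin{equation}\label{eq:adj}
\Big\|\sum_\lam\theta_\lam\ip{f}{\pi_\lam g}h_\lam\Big\|_{p'}\le K\|f\|_{p'},\quad f\in L^{p'}(\R).
\end{equation}

Choose $\pphi\in C_c^\infty(\R)$ with $\|g-\pphi\|_p\le1/(2K)$, and a bounded interval $J$ containing $\supp\pphi+[0,1]$. Then $|\ip{\pi_\lam\pphi}{h_\lam}|\ge1/2$, and therefore
\[
\|h_\lam\|_{L^2(m+J)}\ge(2\|\pphi\|_2)^{-1},\quad\lam\in\Lam_m.
\]
For any finite set $F\sbt\Lam_m$ it follows that
\begin{align*}
\sum_{\lam\in F}|\ip{f}{\pi_\lam g}|^2
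&\lesssim\sum_{\lam\in F}|\ip{f}{\pi_\lam g}|^2\|h_\lam\|^2_{L^2(m+J)}\\
&=\E\Big\|\sum_{\lam\in F}\eps_\lam\ip{f}{\pi_\lam g}h_\lam\Big\|^2_{L^2(m+J)}\lesssim\|f\|_{p'}^2.
\end{align*}
The last step uses H\"older's inequality on $m+J$ (as $p'>2$) and \eqref{eq:adj}. By duality, the functions $u_m=\sum_{\lam\in\Lam_m}c(\lam)\pi_\lam g$ satisfy
\begin{equation}\label{eq:strip}
\|u_m\|_p\lesssim\Big(\sum_{\lam\in\Lam_m}|c(\lam)|^2\Big)^{1/2},
\end{equation}
with a constant independent of $m$.

\subsection{The end of the proof}
By unconditionality, \eqref{eq:khin}, and the assumption $p<2$,
\[
\Big\|\sum_mu_m\Big\|_p^p\lesssim\E\Big\|\sum_m\eps_mu_m\Big\|_p^p\lesssim\int_\R\Big(\sum_m|u_m|^2\Big)^{p/2}\le\sum_m\|u_m\|_p^p.
\]
Together with \eqref{eq:strip}, this is the upper estimate in \eqref{eq:equiv}. Theorems \ref{thm:compl} and \ref{thm:bases} are proved.
\qed

% =======================================

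\section{Unconditional Gabor frames: Necessity of the criterion}\label{sec:nec}

\subsection{}
The next lemma gives the implication (i)$\Rightarrow$(iii) in \thmref{thm:main}, as well as the last assertion of that theorem.

\begin{lem}\label{lem:nec}
Let $\G(g;\Lam)$ be an unconditional frame in $L^p(\R)$, and let $\psi$ be a bounded function of compact support with $\|\psi\|_2=1$. Then there exist $c_n\in\CC$ and integers $k_n$ such that the functions $\gam_n=e_{-k_n}(g-V_ng)$ satisfy
\[
\sup_n\|c_n\|_*<\infty,\qquad\sup_n\|\rho_{\gam_n,c_n}\|<\infty,\qquad\rho_{\gam_n,c_n}(\psi)\ge1/3.
\]
\end{lem}

Note that $\|\gam_n\|_p=\|g-V_ng\|_p\to0$, so \eqref{eq:crit} follows.

To prove the lemma, let $g_\lam^*$ be the coefficient functionals, and write $c^u(\lam)=g_\lam^*(u)$. By \eqref{eq:K} and \lemref{lem:lower},
\begin{equation}\label{eq:cu}
\|\rho_{g,c^u}\|\le K\|u\|_p,\qquad\|c^u\|_*\le C(g,p)K\|u\|_p,\qquad u\in L^p(\R).
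\end{equation}

\subsection{The smooth part of the window}
Fix $n$, and consider the operator
\[
Uu=\sum_{\lam\in\Lam}g_\lam^*(u)\,\pi_\lam V_ng.
\]
By \eqref{eq:cu} and \lemref{lem:upper}, the series converges in both $L^p(\R)$ and $L^2(\R)$, and $U$ is bounded from $L^p(\R)$ to $L^2(\R)$. We show that $U$ is far from the identity on some modulation of $\psi$. A similar use of modulations and of the Dirichlet kernel appears in \cite{LT26b}.

Let $D_N=\sum_{k=1}^Ne_k$ and $u_y(x)=\psi(x)D_N(x-y)$. The bound $|D_N(x)|\le\min\{N,|x|^{-1}\}$ for $|x|\le1/2$ gives $\|u_y\|_p\lesssim N^{1-1/p}$ and $\|u_y\|_2\lesssim N^{1/2}$, uniformly in $y$. Hence
\[
\Big|\frac1N\sum_{k=1}^N\ip{U(e_k\psi)}{e_k\psi}\Big|=\Big|\frac1N\int_0^1\ip{Uu_y}{u_y}\,dy\Big|\lesssim N^{1/2-1/p},
\]
where the constant depends on $n$ but not on $N$. The right hand side tends to zero as $N\to\infty$. So there is $k_n$ such that $u=e_{k_n}\psi$ satisfies $\operatorname{Re}\ip{Uu}{u}\le1/2$.

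\subsection{The remaining part of the window}
For this $u$ we have $\ip uu=1$ and $u-Uu=\sum g_\lam^*(u)\pi_\lam(g-V_ng)$. Thus, by \eqref{eq:cov},
\[
1/2\le|\ip{u-Uu}{u}|\le\rho_{g-V_ng,\,c^u}(e_{k_n}\psi)=\rho_{\gam_n,c^u}(\psi).
\]
Let $c_n$ be the restriction of $|c^u|$ to a finite set, large enough that $\rho_{\gam_n,c_n}(\psi)\ge1/3$. Since $\|u\|_p=\|\psi\|_p$, we get from \eqref{eq:cov}, \eqref{eq:Vnbound} and \eqref{eq:cu} that
\[
\|c_n\|_*\le C(g,p)K\|\psi\|_p,\qquad\|\rho_{\gam_n,c_n}\|\le(1+C_0)K\|\psi\|_p.
\]
These bounds do not depend on $n$, and \lemref{lem:nec} is proved.
\qed

% =======================================

\section{Unconditional Gabor frames: Sufficiency of the criterion}\label{sec:suff}

\subsection{}
The implication (ii)$\Rightarrow$(i) in \thmref{thm:main} is trivial, so it remains to prove (iii)$\Rightarrow$(ii). With \thmref{thm:BL} in mind, we allow a more general space of windows.

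Let $Y\sbt L^p(\R)$ be a Banach space such that $\|\cdot\|_p\le\|\cdot\|_Y$, the space $C_c^\infty(\R)$ is a dense subspace of $Y$, and every $\pi_z$ is an isometry of $Y$. The case $Y=L^p(\R)$ of the next theorem is the required implication.

\begin{thm}\label{thm:suff}
Suppose that there exist $\psi\in L^{p'}(\R)$, $\gam_n\in Y$ and $c_n\in\CC$ satisfying \eqref{eq:crit}, with $\|\gam_n\|_Y$ in place of $\|\gam_n\|_p$. Then $\G(g;\Lam)$ is an unconditional frame in $L^p(\R)$ for every $g$ in a dense $G_\delta$ subset of $Y$.
\end{thm}

For $h\in L^p(\R)$ let $\sigma_h(f)=|\ip hf|$. We will show that for a generic $g$, every $\sigma_h$ is a uniform limit on $\BB$ of seminorms $\rho_{g,c}$. This provides finite sums of time--frequency shifts of $g$ which approximate $h$, and which remain close to multiples of $h$ under all changes of signs. A frame is then assembled from such sums.

\subsection{}
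We say that seminorms $\rho_n$ on $L^{p'}(\R)$ \emph{converge boundedly} to $\rho$ if $\sup_n\|\rho_n\|<\infty$ and $\rho_n(f)\to\rho(f)$ for every $f$. Fix a norm dense sequence $\{f_j\}$ in $\BB$ and put
\[
d(\rho,\rho')=\sum_{j=1}^\infty2^{-j}|\rho(f_j)-\rho'(f_j)|\le\|\rho-\rho'\|.
\]
Seminorms with $\sup_n\|\rho_n\|<\infty$ are uniformly Lipschitz. So for such a sequence, bounded convergence to a continuous seminorm $\rho$ is the same as $d(\rho_n,\rho)\to0$, and a boundedly convergent subsequence always exists.

Let $\RR$ be the set of all bounded limits of sequences
\[
\rho_{\gam_n,c_n},\qquad\gam_n\in Y,\quad c_n\in\CC,\quad\|\gam_n\|_Y\|c_n\|_*\to0.
\]
The hypothesis of \thmref{thm:suff} implies that $\RR$ has a nonzero element.

For $g\in Y$, let $\RR(g)\sbt\RR$ be the set of bounded limits of sequences $\rho_{g,c_n}$ with $c_n\in\CC$ and $\|c_n\|_*\to0$. The map $c\mapsto\rho_{g,c}$ is additive and positively homogeneous on $\CC$, so $\RR(g)$ is a convex cone.

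\subsubsection{Step 1: Passing to a single window}

\begin{lem}\label{lem:glue}
Let $\rho_1,\rho_2,\ldots\in\RR$. Then the set of $g\in Y$ such that $\rho_i\in\RR(g)$ for all $i$ is dense in $Y$.
\end{lem}

\begin{proof}
For each $i$ there is $K_i$ such that, for every $\eta>0$, one can find $\gam\in C_c^\infty(\R)$ and $c\in\CC$ with
\begin{equation}\label{eq:pair}
\|\gam\|_Y<\eta,\quad\|c\|_*<\eta,\quad\|\rho_{\gam,c}\|<K_i,\quad d(\rho_{\gam,c},\rho_i)<\eta.
\end{equation}
Indeed, take a pair far enough in the sequence defining $\rho_i$. Replacing it by $(a\gam,c/a)$ with a suitable $a>0$ makes both norms small and does not change $\rho_{\gam,c}$. Then approximate $\gam$ by a function in $C_c^\infty(\R)$, using \eqref{eq:lip}.

Let $\gam_0\in C_c^\infty(\R)$ and $\del>0$, and let $i(n)$ be a sequence which takes each positive integer value infinitely often. For $n=1,2,\dots$ choose successively $(\gam_n,c_n)$ satisfying \eqref{eq:pair} with $i=i(n)$, and with $\eta\le2^{-n}\del$ so small that
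\[
\|\rho_{\gam_0+\dots+\gam_{n-1},\,c_n}\|\le2^{-n},\qquad\|\rho_{\gam_n,c_m}\|\le2^{-n}\quad(1\le m<n).
\]
The first requirement can be met by \eqref{eq:smooth}, and the second by \eqref{eq:lip}.

Put $g=\sum_{n\ge0}\gam_n$. Then $\|g-\gam_0\|_Y\le\del$, and
\[
\|\rho_{g,c_n}-\rho_{\gam_n,c_n}\|\le\|\rho_{g-\gam_n,c_n}\|\le2^{-n}+\sum_{l>n}2^{-l}=2^{1-n}.
\]
Hence $\rho_{g,c_n}$ converges boundedly to $\rho_i$ along the indices with $i(n)=i$. Since $\|c_n\|_*\to0$, we get $\rho_i\in\RR(g)$.
\end{proof}

\subsubsection{Step 2: Convex combinations}

\begin{lem}\label{lem:mazur}
Let $\rho\in\RR(g)$ and $\eta>0$.

\textup{(a)} There is $c\in\CC$ with $\|c\|_*<\eta$, $d(\rho_{g,c},\rho)<\eta$ and $\|\rho_{g,c}\|<\|\rho\|+\eta$.

\textup{(b)} If $\rho=\sigma_h$ for some $h\in L^p(\R)$, then there is $c\in\CC$ with $\|\rho_{g,c}-\sigma_h\|<\eta$.
\end{lem}

\begin{proof}
Give $\BB$ the weak topology, in which it is compact. We use the following classical fact: if $F_n\in C(\BB)$ are uniformly bounded and tend to zero pointwise, then some finite convex combination $\sum\alpha_nF_n$ has uniform norm less than $\eta$. Indeed, $F_n\to0$ weakly in $C(\BB)$ by dominated convergence, and Mazur's theorem applies.

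Let $\rho_{g,c_n}$ converge boundedly to $\rho$, with $\|c_n\|_*\to0$. After discarding finitely many terms we have $\|c_n\|_*<\eta$ and $d(\rho_{g,c_n},\rho)<\eta$ for all $n$. These two inequalities pass to any convex combination $c=\sum\alpha_nc_n$, because $\rho_{g,c}=\sum\alpha_n\rho_{g,c_n}$.

Each $\rho_{g,c_n}$ is weakly continuous, since $c_n$ is finitely supported. For (a), apply the above fact to $F_n=\max\{\rho_{g,c_n}-\|\rho\|,0\}$. For (b), apply it to $F_n=\rho_{g,c_n}-\sigma_h$.
\end{proof}

\begin{lem}\label{lem:cone}
The set $\RR$ is a convex cone, closed under bounded convergence.
\end{lem}

\begin{proof}
By \lemref{lem:glue}, any countable subset of $\RR$ is contained in one cone $\RR(g)$. So $\RR$ is a convex cone. If $\rho_i\in\RR(g)$ converge boundedly to $\rho$, let $c_i$ be given by \lemref{lem:mazur}(a) for $\rho_i$ and $\eta=1/i$. Then $\|c_i\|_*\to0$ and $\rho_{g,c_i}$ converges boundedly to $\rho$.
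\end{proof}

\subsubsection{Step 3: Composition with operators}
The key point is that $\RR$ is invariant not only under time--frequency shifts, but also under their linear combinations.

\begin{lem}\label{lem:alg}
Let $\rho\in\RR$, and let $A$ be a finite linear combination of time--frequency shifts, acting on $L^{p'}(\R)$. Then $\rho\circ A\in\RR$.
\end{lem}

\begin{proof}
We can write $A=\sum_{j=1}^l\bar a_j\pi_{z_j}^{-1}$. Let $\omega_j(\lam)$ be the unimodular numbers defined by $\pi_{z_j}\pi_\lam=\omega_j(\lam)\pi_\lam\pi_{z_j}$. Then
\begin{equation}\label{eq:comm}
\ip{\pi_\lam\gam}{Af}=\sum_{j=1}^la_j\omega_j(\lam)\ip{\pi_\lam\pi_{z_j}\gam}{f}.
\end{equation}
Fix $\eta>0$. Since the $l$-dimensional torus is compact, there are a finite partition $\Lam=\Omega_1\cup\dots\cup\Omega_\nu$ and unimodular constants $\omega_{ij}$ such that $|\omega_j(\lam)-\omega_{ij}|\le\eta$ for all $\lam\in\Omega_i$ and all $j$. Put $A_i=\sum_ja_j\omega_{ij}\pi_{z_j}$. By \eqref{eq:comm},
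\[
|\ip{\pi_\lam\gam}{Af}-\ip{\pi_\lam A_i\gam}{f}|\le\eta\sum_j|a_j|\,|\ip{\pi_\lam\pi_{z_j}\gam}{f}|,\quad\lam\in\Omega_i.
\]
We multiply by $c(\lam)$, where $c\in\CC$, and sum over $\lam$. With $\alpha=\sum_j|a_j|$, we get by \eqref{eq:cov} that
\begin{equation}\label{eq:split}
\Big\|\rho_{\gam,c}\circ A-\sum_{i=1}^\nu\rho_{A_i\gam,\,c\1_{\Omega_i}}\Big\|\le\eta\alpha\|\rho_{\gam,c}\|.
\end{equation}
Moreover, for each $i$,
\[
\|A_i\gam\|_Y\|c\1_{\Omega_i}\|_*\le\alpha\|\gam\|_Y\|c\|_*,\qquad\|\rho_{A_i\gam,\,c\1_{\Omega_i}}\|\le\alpha\|\rho_{\gam,c}\|.
\]

Now let $(\gam,c)$ run through a sequence $(\gam_n,c_n)$ defining $\rho$. Along a subsequence, each of the $\nu$ seminorms in the sum in \eqref{eq:split} converges boundedly, and its limit belongs to $\RR$. By \lemref{lem:cone}, the sum $\rho^\eta$ of these limits is in $\RR$. By \eqref{eq:split},
\[
\|\rho\circ A-\rho^\eta\|\le\eta\alpha\sup_n\|\rho_{\gam_n,c_n}\|.
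\]
It remains to let $\eta\to0$ and use \lemref{lem:cone} again.
\end{proof}

\subsubsection{Step 4: Seminorms of rank one}
We claim that
\begin{equation}\label{eq:rankone}
\sigma_h\in\RR\quad\text{for every }h\in C_c^\infty(\R).
\end{equation}
Take a nonzero $\rho\in\RR$, and $\pphi\in C_c^\infty(\R)$ with $\rho(\pphi)=1$. The function
\[
a(t,s)=\int_\R\pphi(x)\overline{h(x-t)}e^{-2\pi isx}dx
\]
is integrable on $\R^2$. Fourier inversion in the variable $s$ gives
\[
\int_{\R^2}a(z)\,\pi_zf\,dz=\ip fh\,\pphi,\quad f\in L^{p'}(\R).
\]
(This is the standard spreading representation of a rank one operator, see \cite[Chapter 14]{Gro01}.)

Divide $[-n,n]^2$ into squares $P$ of side $1/n$, pick $z_P\in P$, and put $A_n=\sum_P(\int_Pa)\pi_{z_P}$. Then $\|A_n\|\le\|a\|_1$. By strong continuity of $\pi_z$ and dominated convergence, $A_nf\to\ip fh\pphi$ in $L^{p'}(\R)$ for every $f$. Hence $\rho\circ A_n$ converges boundedly to $\sigma_h$, and \eqref{eq:rankone} follows from Lemmas \ref{lem:alg} and \ref{lem:cone}.

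\subsubsection{Step 5: Generic windows}
For $h\in C_c^\infty(\R)$ and $\eta>0$, consider the set
\[
\{g\in Y:\ \|\rho_{g,c}-\sigma_h\|<\eta\text{ for some }c\in\CC\}.
\]
It is open by \eqref{eq:lip}. It is dense by \eqref{eq:rankone}, \lemref{lem:glue} and \lemref{lem:mazur}(b). We intersect these sets over $\eta=1,\frac12,\frac13,\dots$, and over $h$ in a countable subset of $C_c^\infty(\R)$ which is dense in $L^p(\R)$. By Baire's theorem the intersection is a dense $G_\delta$ subset of $Y$. Since $\|\sigma_h-\sigma_{h'}\|\le\|h-h'\|_p$, each of its elements $g$ satisfies
\begin{equation}\label{eq:generic}
\inf_{c\in\CC}\|\rho_{g,c}-\sigma_h\|=0\quad\text{for every }h\in L^p(\R).
\end{equation}

\subsubsection{Step 6: The coefficient functionals}
It remains to show that \eqref{eq:generic} makes $\G(g;\Lam)$ an unconditional frame. Here we follow the scheme of \cite[Section 3]{FOSZ14}: a finite sum is assigned to each Haar function, and the resulting small error is removed by inverting an operator.

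Let $\{h_n\}_{n=1}^\infty$ be an unconditional basis of $L^p(\R)$, for example the union of the Haar systems of the intervals $[m,m+1]$. Let $h_n^*$ be its coefficient functionals, and $K$ its constant in \eqref{eq:K}. Choose $\eta_n>0$ with $\sum\eta_n\|h_n^*\|\le1/2$, and then $c_n\in\CC$ with $\|\rho_{g,c_n}-\sigma_{h_n}\|\le\eta_n$.

The seminorms $\rho_{g,c_n}$ and $\sigma_{h_n}$ are the support functions of the compact convex sets
\[
\Big\{\sum_\lam a_\lam\pi_\lam g:\ |a_\lam|\le c_n(\lam)\Big\}\qquad\text{and}\qquad\{\zeta h_n:\ |\zeta|\le1\}.
\]
By the Hahn--Banach theorem, each point of either set is within distance $\eta_n$ of the other set. So there are scalars $a_{n\lam}$ with $|a_{n\lam}|\le c_n(\lam)$ such that
\begin{equation}\label{eq:block1}
\Big\|\sum_\lam a_{n\lam}\pi_\lam g-h_n\Big\|_p\le\eta_n,
\end{equation}
and for every $F\sbt\Lam$ there is a scalar $\zeta$, $|\zeta|\le1$, such that
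\begin{equation}\label{eq:block2}
\Big\|\sum_{\lam\in F}a_{n\lam}\pi_\lam g-\zeta h_n\Big\|_p\le\eta_n.
\end{equation}

For $u\in L^p(\R)$ consider the double series
\begin{equation}\label{eq:double}
Ru=\sum_{n,\lam}h_n^*(u)\,a_{n\lam}\,\pi_\lam g.
\end{equation}
Only finitely many of its terms with $n\le N$ are nonzero. By \eqref{eq:block2}, the sum of any finite collection of terms with $n>N$ has norm at most
\[
K\Big\|\sum_{n>N}h_n^*(u)h_n\Big\|_p+\|u\|_p\sum_{n>N}\eta_n\|h_n^*\|,
\]
which tends to zero as $N\to\infty$. So \eqref{eq:double} converges unconditionally. By \eqref{eq:block1} we have $\|Ru-u\|_p\le\frac12\|u\|_p$, hence $R$ is a bounded invertible operator.

The terms of an unconditionally convergent series may be grouped arbitrarily, and the new series again converges unconditionally. We group the terms of \eqref{eq:double} according to $\lam$. Since $g\ne0$ by \eqref{eq:generic}, each scalar series $v_\lam^*(u)=\sum_na_{n\lam}h_n^*(u)$ converges. It defines a bounded functional by the Banach--Steinhaus theorem. Thus $Ru=\sum_\lam v_\lam^*(u)\pi_\lam g$, and so
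\[
u=\sum_{\lam\in\Lam}v_\lam^*(R^{-1}u)\,\pi_\lam g,\quad u\in L^p(\R),
\]
with unconditional convergence. This proves Theorems \ref{thm:suff} and \ref{thm:main}.
\qed

% =======================================

\section{Admissible sets: Lattices, time shifts and frequency shifts}\label{sec:sets}

We now verify \eqref{eq:crit} in three cases, always with $\psi=\1_{[0,2]}$. In each case $\gam$ will be supported on $[0,1]$, and $c$ on the strip $0\le t<1$. Then the relevant functions $\pi_\lam\gam$ are supported on $[0,2]$, and
\begin{equation}\label{eq:test}
|\ip{\pi_{(t,s)}\gam}{\psi}|=|\ft\gam(-s)|,\quad0\le t<1.
\end{equation}

Each pair $(\gam,c)$ may be constructed on its own translate $\Lam-z$ of the set $\Lam$. Indeed, the window $\pi_{-z}\gam$ and the sequence $\lam\mapsto c(\lam-z)$ on $\Lam$ give the same seminorm, and the norm $\|\cdot\|_*$ grows by a factor of at most $4$.

\subsection{Proof of \thmref{thm:lattice}}
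Let $D$ be the area of a fundamental domain of $\Lam$. The determinant of any two lattice vectors lies in $D\Z$. So if $(0,s_0)\in\Lam$ with $s_0\ne0$, then $\Lam\sbt(D/s_0)\Z\times\R$, and $\Lam$ is not $p$-admissible by \thmref{thm:LT}.

Assume now that there is no such point, and put
\[
\del(N)=\min\{|t|:(t,s)\in\Lam\setminus\{0\},\ |s|\le N\}.
\]
By our assumption and Minkowski's convex body theorem, $0<\del(N)\le D/N$. Hence $\del(2N)<\del(N)$ for infinitely many positive integers $N$. Fix one of them.

Let $v,w\in\Lam$ attain $\del(N)$ and $\del(2N)$ respectively. They are linearly independent, since otherwise $w=\kappa v$ with $|\kappa|<1$, contrary to the minimality of $\del(N)$. Therefore
\[
D\le|\det(v,w)|\le2N\del(N)+N\del(2N)\le3N\del(N).
\]

The mean number of points of $\Lam-z$ in the rectangle $[0,1)\times[0,N)$, as $z$ runs over a fundamental domain, is $N/D$. Choose $z$ so that the set $F$ of these points has at least $N/D$ elements. The time coordinates of distinct points of $F$ differ by at least $\del(N)\ge D/(3N)$. Put
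\[
a=\min\{D/3,1/2\},\qquad\gam=\1_{[0,a/N]},\qquad c=\1_F.
\]

The functions $\pi_\lam\gam$, $\lam\in F$, have non-overlapping supports in $[0,2]$, so
\[
\rho_{\gam,c}(f)\le\int_0^2|f|\le2\|f\|_{p'}.
\]
For $|s|\le N$ we have $|\ft\gam(-s)|\ge2a/(\pi N)$, so $\rho_{\gam,c}(\psi)\ge2a/(\pi D)$ by \eqref{eq:test}. Finally, the number of lattice points in a unit square is bounded, so $\|c\|_*\lesssim N^{1/2}$. Thus
\begin{equation}\label{eq:latcost}
\|\gam\|_r\|c\|_*\le C(\Lam)N^{1/2-1/r},\quad1\le r<2.
\end{equation}
Taking $r=p$ and letting $N\to\infty$, we obtain \eqref{eq:crit}.
\qed

\subsection{Proof of part (i) of \thmref{thm:TS}}
In view of \thmref{thm:LT}, we only need to show that $T\times S$ is $p$-admissible when $T$ does not have bounded density, and $S$ is uniformly discrete with $D^+(S)>0$. The implied constants below depend only on $p$ and $S$.

Fix an integer $M\ge2$. After a translation, $T$ contains distinct points $t_1,\dots,t_M\in[0,1)$. There are arbitrarily large integers $N$ such that, after a translation, $S$ contains a set $F\sbt[-N/2,N/2]$ with $\#F\gtrsim N$. We take $N$ so large that $|t_i-t_j|>1/N$ for $i\ne j$.

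Let $I_l=[l/N,(l+1)/N)$, $0\le l<N$. Select each of these intervals independently with probability $1/M$, and let $E$ be the union of the selected ones. Put
\[
H(x)=\sum_{j=1}^M\1_E(x-t_j).
\]
For each $x$, no two of the points $x-t_j$ lie in the same $I_l$. So the summands are independent, and
\[
\E\,e^{H(x)}\le\big(1+(e-1)/M\big)^M<6.
\]
By the inequalities of Markov and Chebyshev, if $N$ is large enough then there is a selection for which
\begin{equation}\label{eq:E}
\int_0^2e^{H(x)}dx\le24,\qquad\frac1{2M}\le|E|\le\frac2M.
\end{equation}
We fix such a selection.

Let $\gam=\sum_{I_l\sbt E}\eps_l\1_{I_l}$ with random signs $\eps_l$. For $|s|\le N/2$ we have
\[
\E|\ft\gam(-s)|^2=N|E|\cdot|\ft{\1_{I_0}}(-s)|^2\ge\frac{2}{\pi^2MN}.
\]
So we can fix the signs so that $\sum_{s\in F}|\ft\gam(-s)|^2\gtrsim1/M$. Choose $b_s\ge0$ with $\sum_{s\in F}b_s^2=1$ and $\sum_{s\in F}b_s|\ft\gam(-s)|\gtrsim M^{-1/2}$. Define
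\[
c(t_j,s)=M^{-1/2}b_s,\quad1\le j\le M,\ s\in F,
\]
and $c=0$ at all other points. Then $\rho_{\gam,c}(\psi)\gtrsim1$ by \eqref{eq:test}.

Exponentials with uniformly discrete frequencies satisfy Bessel's inequality in $L^2[0,2]$, with a constant depending only on the separation (see \cite[Chapter 4]{You01}). Since $\|c\|_{\ell^2}=1$ and $|\gam|=\1_E$, this gives
\[
\rho_{\gam,c}(f)^2\le\sum_{j=1}^M\sum_{s\in F}|\ip{\pi_{(t_j,s)}\gam}{f}|^2\lesssim\int_0^2|f|^2H\le\|f\|_{p'}^2\|H\|_{p/(2-p)}\lesssim\|f\|_{p'}^2,
\]
where the last step uses \eqref{eq:E}. Finally, $\|c\|_*\lesssim M^{1/2}$ and $\|\gam\|_p\le(2/M)^{1/p}$. Hence $\|\gam\|_p\|c\|_*\lesssim M^{1/2-1/p}$, and we obtain \eqref{eq:crit} as $M\to\infty$.
\qed

\subsection{Proof of part (ii) of \thmref{thm:TS}}
Suppose first that $[S]$ is a $\LL(p')$-set and $\Lam\sbt\R\times S$. Let $\pphi\in C_c^\infty(\R)$, $\|\pphi\|_2=1$. By \eqref{eq:anal} with $q=p'$ we have $\rho_{\gam,c}(\pphi)\lesssim\|\gam\|_p\|c\|_*$. If $\Lam$ were $p$-admissible, this would contradict \lemref{lem:nec} applied to the test function $\pphi$.

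Suppose now that $[S]$ is not a $\LL(p')$-set, and that $\overline T$ has positive measure. After a translation, the set $\Omega=\overline T\cap(0,1)$ has positive measure.

Fix a large number $M$. By duality, the failure of \eqref{eq:Lq} for $q=p'$ gives a finite set $E\sbt[S]$ and a bounded function $\gam$ supported on $[0,1]$ such that
\[
\|\gam\|_p=1,\qquad\sum_{k\in E}|\ft\gam(-k)|^2\ge M.
\]
Pick $s_k\in S\cap[k,k+1)$ for each $k\in E$, let $F=\{s_k\}$, and put
\[
B=\max_{\xi\in\R}\sum_{s\in F}|\ft\gam(\xi-s)|^2.
\]
The maximum is attained since $\ft\gam$ is continuous and vanishes at infinity.

We check that $B\gtrsim M$. Fix $\pphi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$, and let $w(\xi)=\sup_{0\le v\le1}|\ft\pphi(v-\xi)|$, which is an integrable function. As $\ft\gam=\ft\gam*\ft\pphi$, we have
\[
|\ft\gam(-k)|\le\int_\R|\ft\gam(\xi-s_k)|\,w(\xi)\,d\xi,
\]
and Minkowski's inequality gives $M\le\|w\|_1^2B$.

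Multiplying $\gam$ by an exponential, we may assume that the maximum $B$ is attained at $\xi=0$. Put $b_s=|\ft\gam(-s)|/B$, so that
\begin{equation}\label{eq:bs}
\sum_{s\in F}b_s|\ft\gam(-s)|=1,\qquad\sum_{s\in F}b_s^2=1/B.
\end{equation}
Consider the seminorm
\[
\rho(f)=\frac1{|\Omega|}\int_\Omega\sum_{s\in F}b_s|\ip{\pi_{(t,s)}\gam}{f}|\,dt.
\]
It depends only on $f_0=f\1_{[0,2]}$. By the Cauchy--Schwarz inequality and Plancherel's theorem in the variable $t$,
\begin{align*}
\rho(f)^2&\le\frac1{|\Omega|B}\sum_{s\in F}\int_\R|\ip{\pi_{(t,s)}\gam}{f_0}|^2dt\\
&=\frac1{|\Omega|B}\int_\R|\ft{f_0}(\xi)|^2\sum_{s\in F}|\ft\gam(\xi-s)|^2d\xi
\le\frac{\|f_0\|_2^2}{|\Omega|}\le\frac{2\|f\|_{p'}^2}{|\Omega|}.
\end{align*}

It remains to discretize $\rho$. Split $(0,1)$, apart from finitely many points, into finitely many short open intervals $J$. Each $J$ which meets $\Omega$ contains a point $t_J\in T$. For these intervals put
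\[
c(t_J,s)=b_s|J\cap\Omega|/|\Omega|,\quad s\in F,
\]
and let $c=0$ at all other points. Translations are continuous in $L^p(\R)$, so $\|\rho_{\gam,c}-\rho\|\le1$ if the intervals are short enough. Then $\|\rho_{\gam,c}\|$ is bounded independently of $M$. By \eqref{eq:test} and \eqref{eq:bs},
\[
\rho_{\gam,c}(\psi)=1,\qquad\|\gam\|_p\|c\|_*=B^{-1/2}\lesssim M^{-1/2}.
\]
Letting $M\to\infty$, we obtain \eqref{eq:crit}. So $T\times S$ is $p$-admissible.
\qed

% =======================================

\section{Balian--Low type result: Integrability of the window}\label{sec:BL}

\subsection{}
We finally prove \thmref{thm:BL}. Suppose that $\G(g;\Lam)$ is an unconditional frame in $L^p(\R)$ and that $g\in L^2(\R)$. Apply \lemref{lem:nec} with $\psi\in C_c^\infty(\R)$, $\|\psi\|_2=1$. By \eqref{eq:anal} with $q=2$,
\[
1/3\le\rho_{\gam_n,c_n}(\psi)\lesssim\|c_n\|_*\|\gam_n\|_2\lesssim\|g-V_ng\|_2\to0,
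\]
a contradiction. This proves the first assertion.

\subsection{}
For the second assertion put $r_j=2-1/j$, and let $Y$ be the Banach space of functions with finite norm
\[
\|\gam\|_Y=\|\gam\|_p+\sum_{j=1}^\infty2^{-j}\|\gam\|_{r_j}.
\]
Then $C_c^\infty(\R)\sbt Y\sbt L^r(\R)$ for all $1\le r<2$, and every $\pi_z$ is an isometry of $Y$. By \eqref{eq:Vnbound} and dominated convergence for the series, $V_n\gam\to\gam$ in $Y$ for every $\gam\in Y$. So $C_c^\infty(\R)$ is dense in $Y$, and $Y$ meets the requirements of \secref{sec:suff}.

If $\Lam$ is a $p$-admissible lattice, then by \eqref{eq:latcost} the pairs constructed in the proof of \thmref{thm:lattice} satisfy
\[
\|\gam\|_Y\|c\|_*\lesssim N^{1/2-1/p}+\sum_{j=1}^\infty2^{-j}N^{1/2-1/r_j}\to0,\quad N\to\infty.
\]
\thmref{thm:suff} now provides $g\in Y$ such that $\G(g;\Lam)$ is an unconditional frame in $L^p(\R)$.
\qed

% =======================================

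\begin{thebibliography}{OSSZ11}

\bibitem[AK16]{AK16}
F. Albiac, N. J. Kalton, Topics in Banach space theory, second edition. Springer, 2016.

\bibitem[Bou89]{Bou89}
J. Bourgain, Bounded orthogonal systems and the $\Lambda(p)$-set problem. Acta Math. \textbf{162} (1989), 227--245.

\bibitem[FLT26]{FLT26}
D. Freeman, L. Liehr, M. A. Taylor, Structured coordinate systems in $L^p(\mathbb{R})$. Preprint, 2026, arXiv:2610.18709.

\bibitem[FOSZ14]{FOSZ14}
D. Freeman, E. Odell, Th. Schlumprecht, A. Zs\'ak, Unconditional structures of translates for $L_p(\mathbb{R}^d)$. Israel J. Math. \textbf{203} (2014), 189--209.

\bibitem[Gro01]{Gro01}
K. Gr\"ochenig, Foundations of time-frequency analysis. Birkh\"auser, 2001.

\bibitem[JO74]{JO74}
W. B. Johnson, E. Odell, Subspaces of $L_p$ which embed into $\ell_p$. Compositio Math. \textbf{28} (1974), 37--49.

\bibitem[KP62]{KP62}
M. I. Kadec, A. Pe\l czy\'nski, Bases, lacunary sequences and complemented subspaces in the spaces $L_p$. Studia Math. \textbf{21} (1962), 161--176.

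\bibitem[LT25a]{LT25a}
N. Lev, A. Tselishchev, There are no unconditional Schauder frames of translates in $L^p(\mathbb{R})$, $1\le p\le2$. Adv. Math. \textbf{460} (2025), Paper No. 110036.

\bibitem[LT25b]{LT25b}
N. Lev, A. Tselishchev, Unconditional Schauder frames of exponentials and of uniformly bounded functions in $L^p$ spaces. Int. Math. Res. Not. IMRN (2025), no. 19.

\bibitem[LT26a]{LT26a}
N. Lev, A. Tselishchev, Gabor unconditional bases and frames in $L^p(\mathbb{R})$. Preprint, 2026, arXiv:2605.17970.

\bibitem[LT26b]{LT26b}
N. Lev, A. Tselishchev, There are no unconditional Schauder frames of exponentials in $L^p$ spaces, $p\ne2$. Preprint, 2026, arXiv:2610.14842.

\bibitem[LP68]{LP68}
J. Lindenstrauss, A. Pe\l czy\'nski, Absolutely summing operators in $\mathcal{L}_p$-spaces and their applications. Studia Math. \textbf{29} (1968), 275--326.

\bibitem[OSSZ11]{OSSZ11}
E. Odell, B. Sari, Th. Schlumprecht, B. Zheng, Systems formed by translates of one element in $L_p(\mathbb{R})$. Trans. Amer. Math. Soc. \textbf{363} (2011), 6505--6529.

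\bibitem[OZ92]{OZ92}
T. E. Olson, R. A. Zalik, Nonexistence of a Riesz basis of translates. In: Approximation theory, Lecture Notes in Pure and Appl. Math. 138, Dekker, 1992, 401--408.

\bibitem[Rud60]{Rud60}
W. Rudin, Trigonometric series with gaps. J. Math. Mech. \textbf{9} (1960), 203--227.

\bibitem[You01]{You01}
R. M. Young, An introduction to nonharmonic Fourier series, revised first edition. Academic Press, 2001.

\end{thebibliography}

\end{document}
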